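\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Minimal Fractional Diffusion Equations for L\'{e}vy Processes with an Arbitrary Power-Law Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a power-law-truncated L\'{e}vy flight, a stable law of index $0<\alpha<2$ gives way to a far tail $|x|^{-1-\mu}$ with $\mu>2$. The known fractional diffusion equations for such processes are restricted to $\mu\le 4-\alpha$. We prove that an equation with finitely many Riesz derivatives and a non-negative solution exists for the pair $(\alpha,\mu)$ if and only if $\mu$ is not an even integer. Six terms always suffice, and for each $\alpha$ there are tails which require six. For $\mu<6$ we find the minimal number of terms for every pair. All equations and characteristic functions are explicit. The process can always be chosen subordinated to a Wiener process, but then the number of terms must grow without bound with $\mu$.
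\end{abstract}

\maketitle

L\'{e}vy stable laws describe many fluctuating quantities over a limited range of scales only, beyond which large events are rarer than a stable law predicts. Mantegna and Stanley \cite{MS} modeled this by discarding long jumps, and Koponen \cite{Kop} by damping them exponentially. The exponential model is governed by an equation with tempered fractional derivatives \cite{CdC}. In other situations the far tail is a second, steeper power law, a prominent case being the inverse cubic law of price changes \cite{Gop}. Two exponents are then needed: the L\'{e}vy index $0<\alpha<2$, and the exponent $\mu>2$ in the tail $|x|^{-1-\mu}$ of the probability density function (pdf).

Processes with any two such exponents can be defined by prescribing the jump measure, as in the tempered and layered stable processes of Refs.~\cite{Ros,HK}. It is harder to obtain them from a diffusion equation built from ordinary fractional derivatives. Sokolov, Chechkin and Klafter \cite{SCK} found the equation
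\begin{equation}
\left(1+C\Lambda^{2-\alpha}\right)\frac{\partial p}{\partial t}=D\frac{\partial^2p}{\partial x^2},
\label{SCK}
\end{equation}
and showed that its solution is a pdf with $\mu=4-\alpha$. Here $\Lambda^\beta=-\partial^\beta/\partial|x|^\beta$ is the Riesz operator, which multiplies the Fourier transform by $|k|^\beta$. They also suggested that modified equations could describe other truncations. The distributed-order equations of Refs.~\cite{SCK2,CGGKS} put further derivatives on the left-hand side. For finitely many orders and finite variance, the highest order there is $2-\alpha$ and the lowest positive one is $\mu-2$. Hence $\mu\le4-\alpha$: the fourth moment always diverges, and the inverse cubic law is out of reach for $\alpha>1$. Here we determine all pairs $(\alpha,\mu)$ that a finite equation can produce, and how short the equation can be.

We consider all equations of the form
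\begin{equation}
Q(\Lambda)\frac{\partial p(x,t)}{\partial t}=-P(\Lambda)\,p(x,t),\qquad p(x,0)=\delta(x),
\label{Gen}
\end{equation}
where $P$ and $Q$ are finite sums of non-negative real powers with real coefficients of either sign. The \emph{length} of the equation is the total number of terms in $P$ and $Q$. Thus Eq.~(\ref{SCK}) has length three. The characteristic function is
\begin{equation}
f(k,t)=e^{-t\psi(k)},\qquad \psi(k)=\frac{P(|k|)}{Q(|k|)}.
\label{Chaf}
\end{equation}
At common zeros of $P$ and $Q$ it is fixed by continuity, as it must be for an integrable solution. We say that Eq.~(\ref{Gen}) has \emph{type} $(\alpha,\mu)$ if
\begin{enumerate}
\item[(i)] $p(x,t)$ is a pdf for every $t>0$;
\item[(ii)] $\psi(k)\sim K|k|^\alpha$ as $|k|\to\infty$, with $K>0$;
\item[(iii)] $|x|^{1+\mu}p(x,t)$ has a finite positive limit as $|x|\to\infty$.
\end{enumerate}
Then $\psi(k)\sim Dk^2$ for small $k$, and $\langle x^2(t)\rangle=2Dt$. The process crosses over from a L\'{e}vy flight to normal diffusion, since $f(kt^{-1/\alpha},t)\to e^{-K|k|^\alpha}$ as $t\to0$ and $f(kt^{-1/2},t)\to e^{-Dk^2}$ as $t\to\infty$.

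Our results, valid for all $0<\alpha<2$ and $\mu>2$, are the following.

(A) \emph{An equation of type $(\alpha,\mu)$ exists if and only if $\mu$ is not an even integer.}

(B) \emph{For such $\mu$, the smallest possible length is}
\begin{equation}
N(\alpha,\mu)=\begin{cases}
3, & \mu=4-\alpha,\\
4, & 2<\mu<4,\ \mu\ne4-\alpha,\\
4, & \mu=6-\alpha,\\
5, & 4<\mu<6,\ \mu\neq6-\alpha,\\
5\text{ or }6, & \mu>6.
\end{cases}
\label{Table}
\end{equation}
\emph{For each $\alpha$ one has $N=6$ for all $\mu>6$ sufficiently close to $6$, and for all sufficiently large $\mu$. Up to a common factor of $P$ and $Q$, Eq.~(\ref{SCK}) is the only equation of length three.}

(C) \emph{For the same $\mu$, there is an equation of type $(\alpha,\mu)$ whose process is subordinated to a Wiener process. The smallest length $N_s$ of such an equation equals $N$ for $\mu<6$, and always satisfies}
\begin{equation}
(\mu/2)^{1/3}-2\le N_s(\alpha,\mu)\le3\lfloor\mu/2\rfloor+3 .
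\label{Ns}
\end{equation}

We first display the equations behind (B), in dimensionless variables, and discuss their properties. The proofs of positivity and minimality come afterwards. For $2<\mu<4$ the equation is
\begin{equation}
\left(1-\Lambda^{\mu-\alpha}\right)\frac{\partial p}{\partial t}=\left(1-\Lambda^{\mu-2}\right)\frac{\partial^2p}{\partial x^2}.
\label{Four}
\end{equation}
At $\mu=4-\alpha$ a common factor cancels and Eq.~(\ref{SCK}) is recovered. If the parameter $\mu$ in Eq.~(\ref{Four}) is set equal to $4$, the resulting equation has type $(\alpha,6-\alpha)$. For $4<\mu<6$ we put $\delta=\mu/2-2$, $\eta=1-\alpha/2$, $\omega=2\pi/(\mu-\alpha)$ and take
\begin{equation}
\left(1+\Lambda^{\mu-\alpha}\right)\frac{\partial p}{\partial t}=\left[\sin(\delta\omega)-\sin(\eta\omega)\Lambda^2+\sin(\omega)\Lambda^{\mu-2}\right]\frac{\partial^2p}{\partial x^2}.
\label{Five}
\end{equation}
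For $\mu>6$ we write $\sin(\pi\mu/2)=\sigma S$ with $\sigma=\pm1$, $S>0$, and take
\begin{equation}
\left[\kappa+(1-\kappa)\Lambda^2+\sigma\Lambda^\mu\right]\frac{\partial p}{\partial t}=\left[1+\sigma(1-\epsilon)\Lambda^{\mu-2}+\sigma\epsilon\Lambda^{\mu+\alpha-2}\right]\frac{\partial^2p}{\partial x^2},
\label{Six}
\end{equation}
where
\begin{equation}
\kappa=(200\mu)^{-2},\qquad 0<\epsilon<1,\qquad \epsilon\alpha\le10^{-5}S/\mu .
\label{Par}
\end{equation}
These constants are not optimized, and they place the L\'{e}vy and Gaussian regimes at widely separated scales. The positivity proof also allows $\epsilon=1$ when $\alpha\le10^{-5}S/\mu$, which gives a five-term equation of type $(\alpha,\mu+\alpha)$. Both values in the last line of Eq.~(\ref{Table}) therefore occur. We have not located the exact boundary between them.

The far tail can be read off from $\psi$. Suppose that $\psi=P/Q$ has no real poles and satisfies (ii). Near $k=0$ it is a series in powers $|k|^\beta$, with exponents increasing to infinity, which may be differentiated termwise. Call a term \emph{regular} if $\beta$ is an even integer and \emph{singular} otherwise. If $c|k|^\mu$ is the first singular term, then
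\begin{equation}
p(x,t)\sim e^{-t\psi(0)}\,\frac{\Gamma(1+\mu)\sin(\pi\mu/2)}{\pi}\,\frac{ct}{|x|^{1+\mu}},\qquad |x|\to\infty .
\label{Tail}
\end{equation}
This is the standard asymptotics of a Fourier integral \cite{Light}. Indeed, the first singular term of $f$ is $-cte^{-t\psi(0)}|k|^\mu$, and away from the origin $f$ is smooth with rapidly decaying derivatives. Subtract from $f$ its terms of order up to $\mu+4$, multiplied by a smooth cutoff. The remainder has more than $\mu+1$ integrable derivatives and contributes $o(|x|^{-1-\mu})$. Each subtracted power $|k|^\beta$ contributes $-\Gamma(1+\beta)\sin(\pi\beta/2)/(\pi|x|^{1+\beta})$ plus a rapidly decaying function, which gives Eq.~(\ref{Tail}). If there is no singular term, the same argument gives decay faster than any power. An even $\mu$ is thus impossible, which is the ``only if'' part of (A).

In Eqs.~(\ref{Four}), (\ref{Five}) and (\ref{Six}) we have $\psi(0)=0$, and the constants $(D,K,c)$ are, respectively,
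\[
(1,\,1,\,-1),\qquad(\sin\delta\omega,\ \sin\omega,\ \sin\omega),\qquad\left(1/\kappa,\ \epsilon,\ \sigma(1-\epsilon)/\kappa\right).
\]
When the parameter in Eq.~(\ref{Four}) equals $4$, the first singular term is $|k|^{6-\alpha}$. In all cases the only possible positive zero of $Q$ is a simple one at $k=1$, and it is canceled by $P$. Hence (ii) and (iii) hold, and only (i) remains to be checked.

As an illustration, take the cotton prices discussed in Ref.~\cite{SCK}, whose cumulative distribution has exponent $1.7$ in the middle range and about $3$ in the far tail. The value $5-\alpha=3.3$ obtained there refers to the pdf, so the cumulative exponent of Eq.~(\ref{SCK}) is $2.3$. Both quoted exponents are reproduced by
\[
\left(1-\Lambda^{1.3}\right)\frac{\partial p}{\partial t}=(1-\Lambda)\frac{\partial^2p}{\partial x^2},\qquad p(x,t)\sim\frac{6t}{\pi x^4},
\]
and by (B) no shorter equation does so.

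We now prove that Eqs.~(\ref{Four}) and (\ref{Five}) define pdfs. As in Ref.~\cite{SCK} we use subordination. Write $\psi(k)=\phi(k^2)$. If $\phi$ is a Bernstein function with $\phi(0)=0$, then $e^{-t\phi(s)}$ is the Laplace transform of a probability law $G_t$, and
\begin{equation}
p(x,t)=\int_0^\infty\frac{e^{-x^2/4\tau}}{\sqrt{4\pi\tau}}\,G_t(d\tau)\ge0 .
\label{Sub}
\end{equation}
We use the following test. Let $\phi$ be analytic for $\mathrm{Im}\,s>0$, continuous up to the real axis and real for $s>0$, with $\phi(0)=0$ and $\phi(s)=O(|s|^{\alpha/2})$ at infinity. If $\mathrm{Im}\,\phi(re^{i\pi})\ge0$ for all $r>0$, the Phragm\'en--Lindel\"of principle gives $\mathrm{Im}\,\phi\ge0$ in the half-plane. Then $\phi$ increases on the positive axis and is a complete Bernstein function (Ref.~\cite{SSV}, Theorem 6.2), so that Eq.~(\ref{Sub}) applies. In both cases we set $\eta=1-\alpha/2$ and $b=(\mu-\alpha)/2$.

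For Eq.~(\ref{Four}), $\phi=s(1-s^a)/(1-s^b)$ with $a=\mu/2-1\in(0,1]$ and $b=a+\eta<2$. Such ratios are known from the theory of operator monotone functions \cite{Han,NW}; we include the short verification. In the closed half-plane the denominator vanishes only at $s=1$, where the singularity is removable. At $s=re^{i\pi}$,
\[
|1-s^b|^2\,\mathrm{Im}\,\phi=r\left[r^a\sin\pi a+r^{a+b}\sin\pi\eta-r^b\sin\pi b\right].
\]
For $b\ge1$ no term is negative. For $b<1$, concavity of the sine gives $\sin\pi a\ge(a/b)\sin\pi b$ and $\sin\pi\eta\ge(\eta/b)\sin\pi b$. The bracket is then non-negative because $(a/b)r^a+(\eta/b)r^{a+b}\ge r^b$, by the inequality of the weighted arithmetic and geometric means.

For Eq.~(\ref{Five}) put $\zeta=\delta+\eta$, so that $b=1+\zeta<3$, $\omega=\pi/b$ and
\[
\phi(s)=s\,\frac{\sin\delta\omega-s\sin\eta\omega+s^{1+\delta}\sin\omega}{1+s^b}.
\]
In the closed half-plane the denominator has only the simple zero $s=e^{i\omega}$. The numerator vanishes there as well, since $s^{1+\delta}=-e^{-i\eta\omega}$ and $\sin\delta\omega=\sin(1+\eta)\omega$. At $s=re^{i\pi}$,
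\begin{equation}
\frac{|1+s^b|^2}{r^{2+\delta}}\,\mathrm{Im}\,\phi=\sin\omega\left(\sin\pi\delta+r^b\sin\pi\eta\right)-\sin\pi\zeta\left(r^\eta\sin\delta\omega+r^{1+\eta}\sin\eta\omega\right).
\label{Im5}
\end{equation}
This is positive for $\zeta\ge1$. For $\zeta<1$ we insert the mean inequalities $br^\eta\le1+\delta+\eta r^b$ and $br^{1+\eta}\le\delta+(1+\eta)r^b$. The constant term of the resulting lower bound is non-negative if
\begin{equation}
\sin\pi\zeta\left[(1+\delta)\sin\delta\omega+\delta\sin\eta\omega\right]\le b\sin\omega\sin\pi\delta .
\label{Trig}
\end{equation}
The coefficient of $r^b$ gives the same condition with $\delta$ and $\eta$ interchanged. It therefore suffices to prove Eq.~(\ref{Trig}) for all $\delta,\eta>0$ with $\delta+\eta<1$.

Let $u(z)=\sin(\pi z)/(\pi z)$ and $v(z)=u(z/b)$. Since $\sin\omega=\sin\zeta\omega$, Eq.~(\ref{Trig}) reads $(1+\delta)v(\delta)+\eta v(\eta)\le b\,v(\delta)\rho$, where by Euler's product
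\[
\rho=\frac{u(\delta)v(\zeta)}{u(\zeta)v(\delta)}=\prod_{j\ge1}\left[1+\frac{j^2(\zeta^2-\delta^2)(b^2-1)}{(j^2-\zeta^2)(j^2b^2-\delta^2)}\right]\ge1+\frac{4\delta^2\eta}{b^2}.
\]
In the last step only the first factor was kept. As $\delta/b<1/2$ we have $v(\delta)\ge2/\pi$, and also $v(\eta)-v(\delta)\le1-v(\delta)\le\pi^2\delta^2/(6b^2)$. Hence
\[
\eta\,[v(\eta)-v(\delta)]\le\frac{\pi^2}{6}\frac{\delta^2\eta}{b^2}\le\frac8\pi\frac{\delta^2\eta}{b^2}\le b\,v(\delta)(\rho-1),
\]
which is the required inequality.

Equation (\ref{Six}) needs a different method, because by (C) its process is not subordinated to a Wiener process when $\mu$ is large. We show directly that $\psi$ has the L\'{e}vy--Khintchine form
\begin{equation}
\psi(k)=\int_{-\infty}^\infty(1-\cos kx)\,\nu(x)\,dx,\qquad\nu\ge0 ,
\label{LK}
\end{equation}
which implies (i). The idea is to shift the Fourier integral for $\nu$ slightly into the complex plane, where a positive contribution from the imaginary axis outweighs the rest. Put
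\[
B=\kappa+(1-\kappa)k^2,\qquad W=1-\epsilon+\epsilon k^\alpha,\qquad Z=1+\sigma k^{\mu-2},
\]
so that $P=k^2+\sigma k^\mu W$ and $Q=B+\sigma k^\mu=k^2Z+\kappa(1-k^2)$. Then
\begin{equation}
\psi=W-g,\qquad g(k)=\frac{\kappa(1-k^2)}{Q}+\frac{\epsilon(k^\alpha-1)B}{Q}.
\label{g}
\end{equation}
Let $\lambda=\sqrt\kappa=1/(200\mu)$ and $Y=1/(4\mu)$. We work in the half-strip $\mathrm{Re}\,k\ge0$, $0\le\mathrm{Im}\,k\le Y$, and write $r=|k|$.

The first step is to bound $g$ in the half-strip. The function $\ell(r)=\ln r/(r^2-1)=1/\int_0^2r^\tau d\tau$ is decreasing, with $\int_0^\infty\ell\,dr=\pi^2/4$. We claim that
\begin{equation}
|1-k^2|\le2|Z|,\qquad|1-k^\alpha|\le4\alpha\ell(r)|Z|.
\label{Z}
\end{equation}
For $r\le1/2$ this follows from $|Z|\ge3/4$ and $|1-k^\alpha|\le\alpha|\ln k|\le3\alpha\ln(1/r)\le3\alpha\ell(r)$. For $r\ge1/2$ we have $0\le\arg k\le\pi Y$, so $0\le\arg k^\tau\le\pi/4$ for $0\le\tau\le\mu-2$. In particular $|Z|\ge|1-k^{\mu-2}|$. The identity $k^\beta-1=\ln k\int_0^\beta k^\tau d\tau$ now gives
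\[
|1-k^\beta|\le\sqrt2\,|Z|\,\frac{\int_0^\beta r^\tau d\tau}{\int_0^{\mu-2}r^\tau d\tau}.
\]
For $\beta=2$ the ratio of integrals is at most one. For $\beta=\alpha$ it is at most $\alpha\ell(r)$, as one sees by restricting the lower integral to $[0,2]$ if $r\le1$ and to $[\alpha,\alpha+2]$ if $r\ge1$. This proves Eq.~(\ref{Z}). For $r\ge2\lambda$ it follows that $|Q|\ge r^2|Z|/2$, and since $|B|\le5r^2/4$,
\begin{equation}
\left|\frac{\kappa(1-k^2)}{Q}\right|\le\frac{4\kappa}{r^2},\qquad\left|\frac{\epsilon(k^\alpha-1)B}{Q}\right|\le10\epsilon\alpha\ell(r).
\label{gb}
\end{equation}
In this region $Q$ can vanish only at $k=1$, and Eq.~(\ref{gb}) shows that the singularity is removable.

For $0<r\le2\lambda$ there are no zeros of $Q$. If $\arg k\le\pi/4$, then $\mathrm{Re}\,Q\ge\kappa-r^\mu>0$. If $\arg k=\pi/2-\theta$ with $0\le\theta\le\pi/4$, then
\[
\mathrm{Im}\,Q=(1-\kappa)r^2\sin2\theta+\sigma r^\mu\sin(\pi\mu/2-\mu\theta)\ge r^2\theta+r^\mu(S-\mu\theta)>0,
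\]
because $\mu r^{\mu-2}<1$. Thus $g$ is analytic inside the half-strip, is continuous up to its boundary, and tends to zero at infinity.

The second step compares two integrals. By Eq.~(\ref{Par}), $10\epsilon\alpha\int_0^\infty\ell\,dr\le0.05\lambda$. Equation (\ref{gb}) then gives
\[
J\equiv\int_0^\infty|g(\xi+iY)|\,d\xi\le2\pi\kappa/Y+0.05\lambda<0.18\lambda .
\]
On the real axis, the first term of $g$ exceeds $0.49$ on $(0,\lambda)$, is positive on $(\lambda,1)$, and is at least $-4\kappa/k^2$ on $(1,\infty)$. The second bound in Eq.~(\ref{gb}) extends to real $k<2\lambda$, where $0<B/Q\le2$. Therefore
\begin{equation}
I\equiv\int_0^\infty g(k)\,dk\ge0.49\lambda-4\kappa-0.05\lambda>0.43\lambda>2J .
\label{IJ}
\end{equation}

The third step is to show that $\mathrm{Im}\,\psi(iy)\ge0$ for $0<y\le Y$. At $k=iy$ the quantity $B$ is real, with $|B|\le Y^2$ and $y^2+B\ge\kappa$. Writing $z=\sigma k^\mu$, we have
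\[
|Q|^2\,\mathrm{Im}\,\psi=y^2\,\mathrm{Im}\,z+B\,\mathrm{Im}(zW)+|z|^2\,\mathrm{Im}\,W .
\]
Here $\mathrm{Im}\,z=Sy^\mu$ and $\mathrm{Im}\,W\ge0$. Let $w=1-\epsilon+\epsilon y^\alpha$, so that $y^\alpha\le w\le1$. Then $\mathrm{Im}(zW)$ differs from $Swy^\mu$ by at most $(\pi/2)\epsilon\alpha y^{\mu+\alpha}$, and $y^2+wB\ge w(y^2+B)\ge\kappa y^\alpha$. Consequently
\[
|Q|^2\,\mathrm{Im}\,\psi\ge y^{\mu+\alpha}\left[S\kappa-(\pi/2)\epsilon\alpha Y^2\right]>0,
\]
by Eq.~(\ref{Par}) and $\kappa/Y^2=4\times10^{-4}$.

To combine the three steps, let $\tilde g(x)=\pi^{-1}\int_0^\infty g(k)\cos kx\,dk$. Cauchy's theorem in the half-strip gives, for $x\ge0$,
\begin{equation}
\left|\pi\tilde g(x)+\int_0^Ye^{-xy}\,\mathrm{Im}\,g(iy)\,dy\right|\le Je^{-xY},\qquad
\mathrm{Im}\,g(iy)=\epsilon y^\alpha\sin\frac{\pi\alpha}2-\mathrm{Im}\,\psi(iy).
\label{Cauchy}
\end{equation}
Thus $\tilde g$ is bounded and $O(|x|^{-1-\alpha})$, so Fourier inversion applies. Since $\psi=\epsilon|k|^\alpha+g(0)-g(|k|)$, the integral representation in Eq.~(\ref{LK}) holds with
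\[
\nu(x)=\frac\epsilon\pi\sin\frac{\pi\alpha}{2}\int_0^\infty y^\alpha e^{-|x|y}dy+\tilde g(x).
\]
Let $M=\int_0^Y\mathrm{Im}\,\psi(iy)\,dy$. Equation (\ref{Cauchy}) at $x=0$ gives $M\ge I-J$. For $x>0$ it gives, with the third step and Eq.~(\ref{IJ}),
\[
\pi\nu(x)\ge\int_0^Ye^{-xy}\,\mathrm{Im}\,\psi(iy)\,dy-Je^{-xY}\ge(M-J)e^{-xY}\ge(I-2J)e^{-xY}>0 .
\]
This proves (A) and all upper bounds in (B).

We turn to minimality. Consider any equation of type $(\alpha,\mu)$. By (i), $f$ is an infinitely divisible characteristic function. It has no zeros, so $\psi$ has no real poles. By (ii) there is no Gaussian component, and $\deg P-\deg Q=\alpha$, where $\deg$ denotes the highest exponent. The cumulants of even order $2j<\mu$ are finite by (iii). They are strictly positive, being even moments of a nonzero jump measure. Together with Eq.~(\ref{Tail}) this gives
\begin{equation}
\psi(k)=\sum_{1\le j<\mu/2}(-1)^{j-1}d_jk^{2j}+c|k|^\mu+o(|k|^\mu),\qquad d_j>0,\quad c\sin\frac{\pi\mu}2>0 .
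\label{Exp}
\end{equation}
Divide $P$ and $Q$ by the lowest term of $Q$, so that $Q=1+\dots$ and $P=Dk^2+\dots$. Split them into regular and singular parts, $P=P_0+P_1$ and $Q=Q_0+Q_1$, and let $R=P_0/Q_0$. Comparing regular terms in $P=Q\psi$ shows that the Taylor series of $R$ agrees with the sum in Eq.~(\ref{Exp}) below order $\mu$. Hence
\begin{equation}
P_1-RQ_1=Q(\psi-R)\sim c|k|^\mu,\qquad k\to0 .
\label{Key}
\end{equation}
There is therefore at least one singular term. If there is exactly one, it is the highest term on its side, because $\alpha$ is not even. According to whether it belongs to $P$ or to $Q$, Eq.~(\ref{Key}) leaves two possibilities:
\begin{equation}
\text{(a) }\deg P=\mu,\ \ \deg Q=\mu-\alpha\text{ even};\qquad
\text{(b) }\deg Q=\mu-2,\ \ \deg P=\mu+\alpha-2\text{ even}.
\label{ab}
\end{equation}

The terms $1$ and $Dk^2$ are always present, so the length is at least three. Length three is possible only in case (b) with $\deg P=2$, which is Eq.~(\ref{SCK}). If $\mu>4$, then $d_2>0$ requires a third regular term, either $k^4$ in $P$ or $k^2$ in $Q$. At length four, case (a) is then excluded because $\mu-\alpha>2$, and case (b) forces $\deg P=4$, that is, $\mu=6-\alpha$. This establishes Eq.~(\ref{Table}).

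To show that six terms can be necessary, suppose that the length is five, with $\mu>6$ and $\mu\ne8-\alpha$. We claim that, after rescaling $x$ and $t$,
\begin{equation}
\psi(k)=\frac{k^2+\sigma A|k|^{q+\alpha}}{\kappa+(1-\kappa)k^2+\sigma|k|^q},
\label{Cand}
\end{equation}
where now $0<\kappa<1$, $A>0$ and $\sigma=\pm1$ are unspecified. Here $q=\mu-\alpha$, except that $q=\mu-2$ is also possible when $\mu>8$.

Suppose first that there are three regular terms. Then $d_2,d_3>0$ force $P_0=Dk^2$ and $Q_0=1+hk^2$ with $h>0$. The two singular terms cannot be on the same side, since Eq.~(\ref{Key}) would then contradict $\deg P-\deg Q=\alpha$. Let their exponents be $q'$ in $P$ and $q$ in $Q$. By Eq.~(\ref{Key}), either $\mu=\min(q',q+2)$, or the leading terms cancel and $\mu=q'+2=q+4$. In both cases $q,q'>2$, so $q'=q+\alpha$, and hence $q'=\mu$.

Suppose next that there are four regular terms. By Eq.~(\ref{ab}), one of them has exponent at least $6$ in $Q$, or at least $8$ in $P$. It does not affect $d_2$ or $d_3$, so the other three are again $Dk^2$, $1$ and $hk^2$. In all cases $P$ has two terms and $Q=1+hk^2+h'|k|^q$. Choosing the unit of length so that $|h'|=1+h$ gives Eq.~(\ref{Cand}). If $\sigma=-1$, the absence of a pole at $k=1$ requires $A=1$.

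Now fix $\alpha$, and assume that five-term equations exist along a sequence $\mu\downarrow6$ or $\mu\to\infty$. On a subsequence, $\sigma$ is constant, $\kappa$ tends to some $\kappa_*\in[0,1]$, and the measures $p(x,1)dx$ converge vaguely to a finite non-negative measure. If $\psi\to\psi_*$ almost everywhere, then the Fourier transform of this measure equals $e^{-\psi_*}$ almost everywhere, by Parseval's identity and dominated convergence. We show that this is impossible in both cases.

If $\mu\downarrow6$, then $c=\sigma A/\kappa$, and Eq.~(\ref{Exp}) forces $\sigma=-1$. Hence $A=1$ and
\[
\psi_*(k)=\frac{k^2-k^6}{\kappa_*+(1-\kappa_*)k^2-|k|^{6-\alpha}} .
\]
This function has no real poles. Its first singular term is $|k|^{8-\alpha}/\kappa_*^2$ if $\kappa_*>0$, and $|k|^{4-\alpha}$ if $\kappa_*=0$. Either way, Eq.~(\ref{Tail}) gives the limit measure a negative density at large $|x|$, a contradiction.

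If $\mu\to\infty$, then $A$ stays bounded. For $\sigma=1$ this follows from the L\'{e}vy--Khintchine inequality $\psi(2k)\le4\psi(k)$, which gives $A/2\le\psi(2)\le16\psi(1/2)\le16+2^{6-q}A$. We may thus assume $A\to A_*$, and then
\[
\psi_*(k)=\frac{k^2}{\kappa_*+(1-\kappa_*)k^2}\quad(0<|k|<1),\qquad\psi_*(k)=A_*|k|^\alpha\quad(|k|>1).
\]
A characteristic function which is analytic near the origin is analytic in a strip around the whole real axis (Ref.~\cite{Luk}, Theorem 7.1.1). The two expressions would therefore coincide for $|k|>1$, which is impossible for $0<\alpha<2$. The proof of (B) is complete.

It remains to prove (C). Equations (\ref{SCK}), (\ref{Four}) and (\ref{Five}) obey Eq.~(\ref{Sub}), so $N_s=N$ for $\mu<6$. For the upper bound we iterate the step which turns a pure L\'{e}vy flight into Eq.~(\ref{SCK}), and obtain a continued fraction of Stieltjes type. Write $\mu/2=n+\theta$ with integer $n$ and $0<\theta<1$. Let $\gamma=\alpha/2$ for even $n$ and $\gamma=1-\alpha/2$ for odd $n$, and define
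\begin{equation}
\phi_0(s)=\begin{cases}s^\theta+s^\gamma,&\theta\le\gamma,\\ s^\theta/(1+s^{\theta-\gamma}),&\theta>\gamma,\end{cases}
\qquad\phi_{j+1}(s)=\frac{s}{1+\phi_j(s)} .
\label{CF}
\end{equation}
Complete Bernstein functions include $s^\beta$ for $0\le\beta\le1$, and are preserved by sums and by $\phi\mapsto s/\phi$ (Ref.~\cite{SSV}, Chap.~7). The second form of $\phi_0$ equals $s/(s^{1-\theta}+s^{1-\gamma})$, so every $\phi_j$ belongs to this class. Each step raises the first non-integer exponent at $s=0$ by one, and replaces the growth exponent $\beta$ at infinity by $1-\beta$. Thus $\psi(k)=\phi_n(k^2)$ has type $(\alpha,\mu)$.

To count the terms, write $\phi_j=U_j/V_j$ with $U_{j+1}=sV_j$ and $V_{j+1}=V_j+U_j$. Together, $U_0$ and $V_0$ contain at most three powers of $s$. By induction, $V_j$ is a combination of these with polynomial coefficients of degree at most $\lfloor j/2\rfloor$. The length is therefore at most $3(n+1)$.

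For the lower bound we use P\'olya's theorem on exponential sums (Ref.~\cite{PS}, Part III, Problem 206.2). Applied in the variable $\ln k$, it says the following: a nonzero sum of $m$ real powers of $k$, whose exponents span a range $\Delta$, has between $\Delta/4-m$ and $\Delta/4+m$ zeros in the sector $|\arg k|<\pi/4$, counted with multiplicity. For a subordinated process $\psi$ is analytic in this sector, since a Bernstein function is analytic for $\mathrm{Re}\,s>0$.

Take a subordinated equation of minimal length $N_s$, normalized by $Q(0)=1$. Let $d<d'$ be neighbors in the joint list of exponents of $P$ and $Q$. Denote by $P_-,Q_-$ the parts with exponents at most $d$, and by $P_+,Q_+$ the rest. The function
\[
F=P_+Q_--P_-Q_+=Q\,(\psi Q_--P_-)
\]
is not identically zero, for otherwise $\psi=P_-/Q_-$ would give a shorter equation. It has at most $N_s^2/4$ terms, with exponents between $d'$ and $\deg P+d$. In the sector it vanishes at every zero of $Q$, with at least the same multiplicity. P\'olya's theorem gives
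\[
\tfrac14\deg Q-N_s\le\tfrac14(\deg P+d-d')+\tfrac14N_s^2,
\]
so that $d'-d\le(N_s+2)^2$. Summing over the gaps, $\deg P\le(N_s+2)^3$. Finally, $P_1Q_0-P_0Q_1\sim c|k|^\mu$ by Eq.~(\ref{Key}), which implies $\mu\le2\deg P$. This proves Eq.~(\ref{Ns}).

In summary, finitely many Riesz derivatives can combine any L\'{e}vy index with any tail exponent $\mu>2$ other than an even integer. Four terms cover all $\mu<4$, including the inverse cubic law, and five cover all $\mu<6$. Six terms cover every admissible tail, and this number cannot be lowered for any $\alpha$. The equation of Ref.~\cite{SCK} is the unique shortest member of the family. Subordination to a Wiener process is available for all admissible exponents, but for steep tails it excludes the shortest equations.

\end{document}
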